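# Limit laws for the turnaround time in cancer recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tumor under therapy may shrink and then regrow from drug-resistant mutants. In a two-type branching model with $x$ initial cells and mutation rate $\mu x^{-\alpha}$, $0<\alpha<1$, Foo and Leder located the time of minimal tumor size up to an error $o(\log x)$. We find the exact order and the limit law of this error. There is a phase transition at an explicit exponent $\alpha_c$. The limit is Chernoff's distribution below $\alpha_c$, Gaussian above it, and a convolution of the two at $\alpha_c$. For $\alpha\ge1$, conditionally on escape from extinction, the fluctuations have order one and we identify their law. These results follow from a single theorem, valid for every mutation rate tending to zero and for a class of nonexponential cell lifetimes. We also obtain path approximations with optimal error bounds and an approximation that is uniform over all time.

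## 1. Introduction

We study a large population that is in decline but can be rescued by mutation. The motivating case is a tumor exposed to a drug. Sensitive cells die faster than they divide, while occasional resistant mutants found growing clones. If one of these clones survives, the tumor size passes through a minimum and then increases. The time of this minimum, the *turnaround time*, marks progression of the disease. The time at which resistant cells catch up with sensitive cells is the *crossover time*.

Building on the description of paths to extinction by Jagers, Klebaner and Sagitov [15], Foo and Leder [10] approximated both populations uniformly on the time scale of extinction. They deduced laws of large numbers for the two times, for exponential lifetimes and mutation rate $\mu x^{-\alpha}$ with $0<\alpha<1$. They left the case $\alpha=1$ and non-Markovian models for future work. Foo, Leder and Zhu [11] proved central limit theorems for the mutant population and the crossover time. Hanagal, Leder and Wang [14] obtained large deviations for the crossover time and for the time of regrowth to a given size. Other aspects of rescue are studied in [2, 4, 17]. We know of no earlier limit law for the centered turnaround time.

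The location of a minimum behaves differently from a hitting time, because the mean path is flat there and local noise competes with a parabola. The resulting cube-root asymptotics go back to Chernoff [6]; see also Groeneboom [12] and Kim and Pollard [16]. Daniels [7], Barbour [3] and Daniels and Skyrme [8] found the same mechanism at the peak of an epidemic or of a random walk with curved mean.

In the present model this mechanism competes with a second one. The early mutations shift the whole regrowth curve by a random time, of order $x^{-(1-\alpha)/2}$ when $\alpha<1$. Births and deaths near the minimum move the minimizer by a further amount of order $M^{-1/3}$, where $M$ is the minimal tumor size. We prove that the two effects are asymptotically independent. If sensitive cells decay at rate $r$ and resistant cells grow at rate $\lambda$, the effects balance at
$$\alpha_c=\frac{r+\lambda}{r+3\lambda}.$$
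The cube-root effect is universal. Measured from the moment when the total growth rate becomes positive, the turnaround time has the same rescaled limit for every mutation rate tending to zero, even when escape is a rare event.

Section 2 describes the model and the earlier results. Section 3 treats the size of the resistant population, and Section 4 states the theorems on paths, crossover and turnaround. An example and a summary follow in Sections 5 and 6. The proofs are in Section 7.

We write $\Rightarrow$ for convergence in distribution, $O_P(1)$ for a tight sequence and $o_P(1)$ for a sequence tending to zero in probability. The constants $c,C\in(0,\infty)$ do not depend on $x$ or on time, and $f\asymp g$ means $cg\le f\le Cg$. Limits are as $x\to\infty$ unless otherwise indicated.

## 2. Model and previous work

Cells are sensitive (type 0) or resistant (type 1). A type-$i$ cell of age $a$ is replaced by two newborn cells of its type at rate $r_i(a)$ and dies at rate $d_i(a)$. Each sensitive cell also produces newborn resistant cells at rate $\mu_x>0$, without itself being affected. Initially there are no resistant cells and $x$ sensitive cells, whose ages are i.i.d. with a fixed law.

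Put $q_i=r_i+d_i$ and $S_i(a)=\exp(-\int_0^aq_i)$. We assume one of the following.

**(M)** The rates are constant, and $\lambda_0=r_0-d_0<0<\lambda_1=r_1-d_1$.

**(A)** The rates are $C^2$ and bounded together with their first two derivatives. The equations
$$\int_0^\infty 2r_i(a)S_i(a)e^{-\lambda_ia}\,da=1\tag{2.1}$$
have roots $\lambda_0<0<\lambda_1$. As $a\to\infty$, $\liminf r_i(a)>0$ for $i=0,1$, and $\liminf q_0(a)>|\lambda_0|$.

Case (M) is the model of [10]. Case (A) includes Erlang lifetimes that end in division with a probability in $(0,1/2)$ for type 0 and in $(1/2,1]$ for type 1. Unless stated otherwise, our only assumption on the mutation rate is that $\mu_x\to0$. Set
$$r=|\lambda_0|,\qquad \lambda=\lambda_1,\qquad \beta=r+\lambda,\qquad n=x\mu_x .$$

Let $Z_i(t)$ be the number of type-$i$ cells, $\phi_i=\mathbb EZ_i$ and $N=Z_0+Z_1$. The escape event is $\mathcal E=\{N(t)>0\text{ for all }t\}$, and $\mathbb P^*=\mathbb P(\cdot\mid\mathcal E)$. Let $D(t)$ be the drift of $N$, that is, the total rate of divisions and mutations minus the total rate of deaths. On $\mathcal E$ define
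$$\xi=\inf\{t:Z_1(t)\ge Z_0(t)\},\qquad \theta=\sup\{t:D(t)\le0\},\qquad M=\min_{t\ge0}N(t),$$
with $\sup\emptyset=0$. The turnaround time $\tau$ is any random time with $N(\tau)=M$. Our results hold for every such choice.

Let $\tilde t$ be the first time at which $\phi_0=\phi_1$. Let $t^*$ be a minimizer of $\phi_0+\phi_1$, and $m^*$ the minimal value. Under (M),
$$\tilde t=\frac1\beta\log\frac{\beta+\mu_x}{\mu_x},\qquad t^*=\frac1\beta\log\frac{r(\beta-\mu_x)}{\lambda\mu_x}.\tag{2.2}$$
Let $T_x$ be the extinction time of $Z_0$; under (M), $T_x=r^{-1}\log x+O_P(1)$. In this notation the main results of [10] read as follows.

**Theorem (Foo and Leder [10]).** *Assume (M) and $\mu_x=\mu x^{-\alpha}$ with $0<\alpha<1$. For $a<1$, the quantities*
$$\sup_{u\le a}x^{u-1}|(Z_0-\phi_0)(uT_x)|,\qquad \sup_{u\le1}x^{\alpha-1-\lambda u/r}|(Z_1-\phi_1)(uT_x)|\tag{2.3}$$
*tend to zero in probability, and so do $(\xi-\tilde t)/T_x$ and $(\tau-t^*)/T_x$.*

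## 3. Size of the resistant population

The function $z=\phi_0/x$ does not depend on $x$. We show in Section 7.1 that $e^{rt}z(t)\to c_0\in(0,\infty)$ as $t\to\infty$. We also show that the size of the clone of one newborn resistant cell, multiplied by $e^{-\lambda t}$, converges a.s. to a variable $Y$ with $\mathbb EY>0$ and $\mathbb EY^2<\infty$. Define a finite measure on $(0,\infty)$ and its moments by
$$\Lambda(dy)=\int_0^\infty z(s)\,\mathbb P(e^{-\lambda s}Y\in dy)\,ds,\qquad b_k=\int y^k\Lambda(dy),\quad k=0,1,2.$$
For $\nu>0$, let $W_\nu$ be the sum of the points of a Poisson process with intensity $\nu\Lambda$, conditioned to have at least one point. Let $W_0$ have law $\Lambda/b_0$, and let $G$ be standard normal.

**Lemma 1.** *The limit $W=\lim_{t\to\infty}e^{-\lambda t}Z_1(t)$ exists a.s., $\mathbb EW=b_1n$, and $\mathcal E=\{W>0\}$ a.s. Moreover:*

*(i) $\mathbb P(\mathcal E)\sim1-e^{-b_0n}$, and the total variation distance between the laws of the sensitive population under $\mathbb P$ and $\mathbb P^*$ tends to zero.*

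*(ii) If $n\to\infty$, then $G_x:=(b_1n-W)/\sqrt{b_2n}\Rightarrow G$.*

*(iii) If $n\to\nu\in[0,\infty)$, then $W\Rightarrow W_\nu$ under $\mathbb P^*$.*

Under (M), $Y$ vanishes with probability $d_1/r_1$ and is otherwise exponential with mean $r_1/\lambda$. Hence
$$c_0=1,\qquad b_0=\frac{\lambda}{rr_1},\qquad b_1=\frac1\beta,\qquad b_2=\frac{2r_1}{\lambda(r+2\lambda)}.$$
In this case $W_0$ has the law of $(r_1/\lambda)U^{\lambda/r}\mathbf e$, where $U$ is uniform on $(0,1)$ and $\mathbf e$ is an independent standard exponential variable.

## 4. Paths of escape

We begin with the approximation of the two populations.

**Theorem 1.** *(i) There is a constant $t_0$ such that, for $t\ge t_0$,*
$$\mathbb E\sup_{s\le t}e^{2rs}|Z_0(s)-\phi_0(s)|^2\asymp xe^{rt}.$$

*(ii) We have*
$$\mathbb E\sup_{t\ge0}e^{-2\lambda t}|Z_1(t)-\phi_1(t)|^2\asymp n.$$

*(iii) In $\mathbb P^*$-probability,*
$$\sup_{t\ge0}\frac{|Z_0(t)-\phi_0(t)|+|Z_1(t)-We^{\lambda t}|}{\phi_0(t)+We^{\lambda t}}\to0.$$

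*Parts (i) and (ii) require only that $\mu_x$ be bounded.*

In particular, the errors in (2.3) are $O_P(x^{-(1-a)/2})$ and $O_P(x^{-(1-\alpha)/2})$. Since the variables $W_\nu$ are nondegenerate, $W$ can be replaced in (iii) by a deterministic quantity only when $n\to\infty$.

### 4.1. Crossover time

The fluctuations of $\xi$ and $\theta$ come from $W$ alone. Put $\chi=\sqrt{b_2}/(\beta b_1)$, so that $\chi^2=2r_1/(\lambda(r+2\lambda))$ under (M).

**Theorem 2.** *The following hold under $\mathbb P^*$.*

*(i) If $n\to\infty$, then $\sqrt n(\xi-\tilde t)=\chi G_x+o_P(1)$ and $\sqrt n(\theta-t^*)=\chi G_x+o_P(1)$.*

*(ii) If $n\to\nu\in[0,\infty)$, then $\xi-\beta^{-1}\log x\Rightarrow\beta^{-1}\log(c_0/W_\nu)$.*

For the Markov model with power-law mutation rate, the Gaussian limit of $\xi$ is due to Foo, Leder and Zhu [11].

### 4.2. Turnaround time: A phase transition

Let $B$ be a two-sided standard Brownian motion. The a.s. unique minimizer $\mathcal C$ of $B(u)+u^2$ has Chernoff's distribution. We take $\mathcal C$ independent of $G$.

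Under (A), let $\pi_i$ be the probability measure with density proportional to $e^{-\lambda_ia}S_i(a)$, and write $\pi_i(f)=\int f\,d\pi_i$. Under (M) we apply $\pi_i$ only to constants, and set $\pi_i(f)=f$. Define
$$\sigma^2=\frac{\lambda\pi_0(q_0)+r\pi_1(q_1)}{\beta},\qquad \kappa=\Big(\frac{2\sigma}{r\lambda}\Big)^{2/3}.$$
The following is our main result.

**Theorem 3.** *Assume (M) or (A), and let $\mu_x\to0$ at any rate. The following hold under $\mathbb P^*$.*

*(i) We have*
$$\mathcal C_x:=\kappa^{-1}M^{1/3}(\tau-\theta)\Rightarrow\mathcal C.$$
*Under (M), also*
$$M^{1/3}\Big(\tau-\xi-\frac1\beta\log\frac{r(\beta-\mu_x)}{\lambda(\beta+\mu_x)}\Big)\Rightarrow\kappa\,\mathcal C.\tag{4.1}$$

*(ii) If $n\to\infty$, then $M/m^*\to1$ in probability, $(G_x,\mathcal C_x)\Rightarrow(G,\mathcal C)$, and*
$$\tau=t^*+\frac{\chi}{\sqrt n}\big(G_x+o_P(1)\big)+\frac{\kappa}{M^{1/3}}\,\mathcal C_x.\tag{4.2}$$
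*Here $m^*\sim\beta(c_0x/\lambda)^{\lambda/\beta}(b_1n/r)^{r/\beta}$.*

*(iii) If $n\to\nu\in[0,\infty)$, then*
$$\tau-\frac1\beta\log x\Rightarrow\frac1\beta\log\frac{rc_0}{\lambda W_\nu}.\tag{4.3}$$

Every sequence of mutation rates has a subsequence covered by (ii) or (iii). For power laws we obtain the following classification.

**Corollary 4.** *Let $\mu_x=\mu x^{-\alpha}$, $\alpha_c=(r+\lambda)/(r+3\lambda)$ and $a_*=\beta(c_0/\lambda)^{\lambda/\beta}(b_1\mu/r)^{r/\beta}$. The following hold under $\mathbb P^*$.*

*(i) If $0<\alpha<\alpha_c$, then $x^{(1-\alpha r/\beta)/3}(\tau-t^*)\Rightarrow\kappa a_*^{-1/3}\mathcal C$.*

*(ii) If $\alpha=\alpha_c$, then $x^{\lambda/(r+3\lambda)}(\tau-t^*)\Rightarrow\kappa a_*^{-1/3}\mathcal C+\chi\mu^{-1/2}G$.*

*(iii) If $\alpha_c<\alpha<1$, then $x^{(1-\alpha)/2}(\tau-t^*)\Rightarrow\chi\mu^{-1/2}G$.*

*(iv) If $\alpha=1$, then (4.3) holds with $\nu=\mu$. If $\alpha>1$, it holds with $\nu=0$.*

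*Proof.* For $\alpha<1$ we have $n=\mu x^{1-\alpha}$ and $m^*\sim a_*x^{1-\alpha r/\beta}$. The inequality $(1-\alpha r/\beta)/3<(1-\alpha)/2$ is equivalent to $\alpha<\alpha_c$. Now apply Theorem 3. ∎

For $\alpha<1$ the conditioning can be dropped, since $\mathbb P(\mathcal E)\to1$. For $\alpha>1$ the mean path gives the wrong answer even to first order: under (M), $t^*\sim(\alpha/\beta)\log x$, whereas $\tau\sim(1/\beta)\log x$.

In the Markov model we can also treat the endpoint $\alpha=0$. The condition $\mu<r$ below says exactly that the mean tumor size initially decreases.

**Proposition 1.** *Assume (M) and $\mu_x\equiv\mu\in(0,r)$. Then*
$$(m^*)^{1/3}(\tau-t^*)\Rightarrow\Big(\frac{2\sigma_\mu}{r\lambda}\Big)^{2/3}\mathcal C,\qquad \sigma_\mu^2=\frac{\lambda(q_0+\mu)+(r-\mu)q_1}{\beta-\mu}.$$

## 5. An example: The two sources of variability

Take the rates of the first simulation in Figure 2 of [10], namely $r_0=1$, $d_0=1.5$, $r_1=2$ and $d_1=1$, with $x=10^5$ and $\mu_x=0.01$. Then $n=1000$, $t^*\approx2.87$, $m^*\approx3.5\times10^4$, $\chi^2=1.6$ and $\kappa\approx3.49$.

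The standard deviation of $\mathcal C$ is about $0.513$ [13]. The limit laws therefore assign standard deviation $0.040$ to the Gaussian term in (4.2) and about $0.055$ to the cube-root term. At these parameters, the Gaussian shift that governs the crossover time accounts for only about a third of the predicted variance of the turnaround time.

## 6. Summary

We have found the scale and the limit law of the turnaround time for all vanishing mutation rates. This includes the case $\alpha=1$ and a class of non-Markovian models, both raised in [10]. We have not estimated the speed of convergence to these laws. Our treatment of age dependence uses smooth bounded rates and does not cover arbitrary lifetime distributions.

## 7. Proof of main results

### 7.1. Moment estimates

In this subsection $\mu_x$ need only be bounded. For a bounded continuous function $f$ on $[0,\infty)$, let $Z_i^f(t)$ be the sum of $f$ over the ages of the type-$i$ cells alive at time $t$. We write $\|f\|$ for the supremum norm, and $C_b^1$ for the bounded functions with bounded continuous derivative. Only finitely many test functions will be used, and constants may depend on them. Under (M) all test functions are constant.

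For $f\in C_b^1$ put $L_if=f'+2r_if(0)-q_if$. Compensating the jumps gives
$$dZ_0^f=Z_0^{L_0f}dt+dX_0^f,\qquad dZ_1^f=\big(Z_1^{L_1f}+\mu_xf(0)Z_0\big)dt+dX_1^f.\tag{7.1}$$
The $X_i^f$ are martingales with jumps at most $3\|f\|$, and
$$d\langle X_0^f\rangle\le CZ_0\,dt,\qquad d\langle X_1^f\rangle\le C(Z_1+\mu_xZ_0)\,dt.\tag{7.2}$$
They are square integrable on bounded intervals because the population is dominated by a Yule process.

Let $\zeta_i^f(t)$ be the analogue of $Z_i^f(t)$ for the type-$i$ clone of a single type-$i$ cell. Let $P_t^if(a)$ be its mean when that cell has initial age $a$.

**Lemma 2.** *There are positive functions $v_i\in C_b^1$ with $L_iv_i=\lambda_iv_i$ and $\pi_i(v_i)=1$, and a number $\gamma\in(0,\lambda/2)$, such that*
$$\|e^{-\lambda_it}P_t^if-\pi_i(f)v_i\|\le Ce^{-\gamma t}.$$
*Moreover, $\pi_i(L_if)=\lambda_i\pi_i(f)$ for $f\in C_b^1$.*

*Proof.* Under (M) take $v_i=1$. Under (A), fix $i$ and put $k(a,t)=e^{-\lambda_it}S_i(a+t)/S_i(a)$. The assumptions give $k(a,t)\le Ce^{-ct}$ uniformly in $a$. Conditioning on the first event, $u(a,t)=e^{-\lambda_it}P_t^if(a)$ satisfies
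$$u(a,t)=k(a,t)f(a+t)+\int_0^t2r_i(a+s)k(a,s)\,u(0,t-s)\,ds.\tag{7.3}$$
At $a=0$ this is a renewal equation, whose kernel is a probability density by (2.1). When such a density and the forcing term both decay exponentially, the solution converges exponentially fast to the integral of the forcing term divided by the mean of the density [1, Theorem VII.2.10]. Thus
$$u(0,t)=\ell\,\pi_i(f)+O(e^{-\gamma t}),\qquad \ell=\frac{\int_0^\infty k(0,s)\,ds}{\int_0^\infty2s\,r_i(s)k(0,s)\,ds}.$$
Substitute this in (7.3), decreasing $\gamma$ if necessary. The estimate follows with
$$v_i(a)=\ell\int_0^\infty2r_i(a+s)k(a,s)\,ds=\frac{2\ell}{k(0,a)}\int_a^\infty r_i(s)k(0,s)\,ds.$$
This function is positive and bounded, and $v_i(0)=\ell$. Differentiation gives $L_iv_i=\lambda_iv_i$, and Fubini's theorem gives $\pi_i(v_i)=1$. The last assertion follows from integration by parts and (2.1). ∎

Let $c_0$ be the mean of $v_0$ under the initial age law. Lemma 2 gives $z(t)\asymp e^{-rt}$ and
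$$|\mathbb EZ_0^f(t)-\pi_0(f)c_0xe^{-rt}|\le Cxe^{-(r+\gamma)t}.\tag{7.4}$$
From now on a bar denotes centering under $\mathbb P$, and $\mathcal F^0$ is the $\sigma$-field generated by the entire sensitive population.

**Lemma 3.** *There is a variable $W\ge0$ with $\operatorname{Var}W\le Cn$ such that, for $f\in C_b^1$ and $t\ge0$,*
$$\mathbb E\sup_{t\le s\le t+1}|\bar Z_0^f(s)|^2\le Cxe^{-rt},\tag{7.5}$$
$$\mathbb E\sup_{s\ge t}|e^{-\lambda s}\bar Z_1^f(s)-\pi_1(f)\bar W|^2\le Cne^{-2\gamma t},\tag{7.6}$$
$$|e^{-\lambda t}\mathbb EZ_1^f(t)-\pi_1(f)\mathbb EW|\le Cne^{-\gamma t}.\tag{7.7}$$

*Proof.* First let $f$ be bounded and continuous. The conditional mean of $\zeta_i^f(t)$ given the history up to time $s$ is the sum of $P^i_{t-s}f$ over the cells alive at time $s$. By (7.3), this martingale is absolutely continuous between divisions and deaths. Its jumps are at most $3\|P^i_{t-s}f\|$, and they occur at expected rate at most $Ce^{\lambda_is}$. Hence, for every initial age,
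$$\mathbb E\zeta_i^f(t)^2\le\|P_t^if\|^2+C\int_0^t\|P_{t-s}^if\|^2e^{\lambda_is}\,ds.\tag{7.8}$$
For $i=0$ the right side is at most $Ce^{-rt}$, so $\operatorname{Var}Z_0^f(t)\le Cxe^{-rt}$. Apply this bound to $f$ and $L_0f$ in the centered form of (7.1). Together with (7.2) and Doob's inequality, it gives (7.5).

Given $\mathcal F^0$, mutations form a Poisson process of intensity $\mu_xZ_0(s)\,ds$ and found independent clones. In particular $\phi_1(t)\le Cne^{\lambda t}$. Since $f=\pi_1(f)v_1+(f-\pi_1(f)v_1)$, it suffices to prove (7.6) and (7.7) in two cases.

*Case $\pi_1(f)=0$.* Put $\eta=\lambda-\gamma>\lambda/2$. Lemma 2 and (7.8) give $\|P_t^1f\|\le Ce^{\eta t}$ and $\mathbb E\zeta_1^f(t)^2\le Ce^{2\eta t}$. Therefore $|\mathbb EZ_1^f(t)|\le Cne^{\eta t}$, which is (7.7). Conditioning on $\mathcal F^0$ and using Minkowski's inequality,
$$\operatorname{Var}Z_1^f(t)\le Cn\int_0^te^{-rs}e^{2\eta(t-s)}ds+C\Big(\mu_x\int_0^t\sqrt{xe^{-rs}}\,e^{\eta(t-s)}ds\Big)^2\le Cne^{2\eta t}.$$
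The same bound holds for $L_1f$, because $\pi_1(L_1f)=0$. Now (7.1), (7.2), (7.5) and Doob's inequality give
$$\mathbb E\sup_{t\le s\le t+1}|\bar Z_1^f(s)|^2\le Cne^{2\eta t}.$$
Multiplying by $e^{-2\lambda t}$ and summing over consecutive unit intervals proves (7.6).

*Case $f=v_1$.* By (7.1),
$$e^{-\lambda t}Z_1^{v_1}(t)=\int_0^te^{-\lambda s}dX_1^{v_1}(s)+\mu_xv_1(0)\int_0^te^{-\lambda s}Z_0(s)\,ds.$$
The expected bracket of the first term over $[t,\infty)$ is at most $Cne^{-\lambda t}$. The tail of the second term has mean at most $Cne^{-\beta t}$. Also, $\mu_x\int_t^\infty e^{-\lambda s}|\bar Z_0(s)|\,ds$ has second moment at most $Cne^{-2\lambda t}$. Both terms therefore converge. Calling the sum of their limits $W$, we obtain all the assertions. ∎

It follows that $e^{-\lambda t}Z_1(t)\to W$ a.s. and in $L^2$. The same argument for a single clone, with no immigration term, gives the a.s. and $L^2$ limit $Y$ of Section 3, with $\mathbb EY=v_1(0)>0$.

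### 7.2. Proof of Lemma 1

We use the conditional Poisson structure that is standard in Luria–Delbrück models; see, for example, [5]. The sensitive population dies out a.s., so there are finitely many mutation times $s_j$. Thus $W=\sum_je^{-\lambda s_j}Y_j$ with independent copies $Y_j$ of $Y$. In particular,
$$\mathbb EW=b_1n,\qquad \mathbb E\operatorname{Var}(W\mid\mathcal F^0)=b_2n.\tag{7.9}$$
The number $\mathbb P(Y=0)$ is less than one and is a fixed point of the offspring generating function of a newborn resistant cell. It is therefore the extinction probability of a clone. Hence $\mathcal E=\{W>0\}$ a.s.

By (7.5),
$$\mathbb E\int_0^\infty|x^{-1}Z_0(s)-z(s)|\,ds\le Cx^{-1/2}.\tag{7.10}$$
For $u\in(0,\infty]$, with the convention $\infty\cdot0=0$, put
$$I_u=\int_0^\infty\frac{Z_0(s)}x\,\mathbb E\big[1-\exp(-ue^{-\lambda s}Y)\big]ds,\qquad \Psi(u)=\mathbb EI_u=\int(1-e^{-uy})\Lambda(dy).$$
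Then $\mathbb E[1-e^{-uW}\mid\mathcal F^0]=1-e^{-nI_u}$. The function $y\mapsto1-e^{-ny}$ is increasing and concave and vanishes at zero. So, whatever the behavior of $n$,
$$\mathbb E\Big|\frac{1-e^{-nI_u}}{1-e^{-n\Psi(u)}}-1\Big|\le\mathbb E\Big|\frac{I_u}{\Psi(u)}-1\Big|\to0.$$
Taking $u=\infty$ gives $\mathbb P(\mathcal E)\sim1-e^{-b_0n}$ and shows that $\mathbb P(\mathcal E\mid\mathcal F^0)/\mathbb P(\mathcal E)\to1$ in $L^1$. This proves (i).

If $n\to\nu<\infty$, the same estimate gives
$$\mathbb E^*[1-e^{-uW}]\to\frac{1-e^{-\nu\Psi(u)}}{1-e^{-\nu b_0}},$$
where the right side is read as $\Psi(u)/b_0$ if $\nu=0$. This equals $\mathbb E[1-e^{-uW_\nu}]$, which proves (iii).

Finally let $n\to\infty$. By (7.10), $\mathbb E[W\mid\mathcal F^0]-b_1n$ has $L^1$ norm at most $Cnx^{-1/2}=o(\sqrt n)$. Write $Y_s=e^{-\lambda s}Y$. The conditional characteristic function of $(W-\mathbb E[W\mid\mathcal F^0])/\sqrt n$ is
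$$\exp\Big(\int_0^\infty\frac{Z_0(s)}x\,n\,\mathbb E\Big[e^{iuY_s/\sqrt n}-1-\frac{iuY_s}{\sqrt n}\Big]ds\Big).$$
The factor $n\mathbb E[\cdots]$ is bounded in modulus by $u^2\mathbb EY^2/2$ and tends to $-u^2\mathbb EY_s^2/2$. By (7.10) and dominated convergence, the display tends in probability to $e^{-b_2u^2/2}$. This proves (ii). ∎

### 7.3. Proof of Theorem 1

The upper bound in (i) follows by summing (7.5) over unit intervals with weights $e^{2rs}$. Clone sizes are integers, so $\operatorname{Var}Z_0(t)\ge x(z(t)-z(t)^2)$, which gives the lower bound. The upper bound in (ii) follows from (7.6) at $t=0$ and $\operatorname{Var}W\le Cn$. The lower bound follows from (7.9), since the supremum is at least $\bar W^2$.

For (iii), define
$$n_+=\max(n,1),\qquad t_x=\frac1\beta\log\frac{x}{n_+},\qquad m_x=xe^{-rt_x}=n_+e^{\lambda t_x}.$$
Both $t_x$ and $m_x$ tend to infinity. Lemma 1 gives $\mathbb P(\mathcal E)\ge cn/n_+$. Applied along subsequences, it also shows that $\log(W/n_+)$ is tight under $\mathbb P^*$. By (7.6) and (7.7),
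$$\mathbb E^*\sup_{s\ge t}|e^{-\lambda s}Z_1^f(s)-\pi_1(f)W|^2\le\frac{C(n+n^2)e^{-2\gamma t}}{\mathbb P(\mathcal E)}\le Cn_+^2e^{-2\gamma t}.\tag{7.11}$$
Since $xe^{-rt}+n_+e^{\lambda t}\ge\max(xe^{-rt},m_x)$, the bound (7.5) gives
$$\mathbb E\sup_{t\ge0}\frac{|\bar Z_0^f(t)|^2}{(xe^{-rt}+n_+e^{\lambda t})^2}\le C\sum_{k\ge0}\frac{xe^{-rk}}{\max(xe^{-rk},m_x)^2}\le\frac C{m_x}.$$
By Lemma 1(i), this supremum also tends to zero in $\mathbb P^*$-probability.

For $t\le t_x/2$ we have $n_+e^{\lambda t}\le e^{-\beta t_x/2}xe^{-rt}$. Using (7.11) at $t=0$, we obtain under $\mathbb P^*$
$$\sup_{t\le t_x/2}\frac{|Z_0(t)-\phi_0(t)|+Z_1(t)+We^{\lambda t}}{\phi_0(t)}=o_P(1).\tag{7.12}$$
Using (7.4), and (7.11) at $t=t_x/2$, we obtain for $f\in C_b^1$
$$\sup_{t\ge t_x/2}\frac{|Z_0^f(t)-\pi_0(f)c_0xe^{-rt}|+|Z_1^f(t)-\pi_1(f)We^{\lambda t}|}{c_0xe^{-rt}+We^{\lambda t}}=o_P(1).\tag{7.13}$$
These two statements, with $f=1$ and (7.4), prove (iii). ∎

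### 7.4. Proof of Theorem 2

We work under $\mathbb P^*$, and first locate all the times up to $o_P(1)$. Put $g_i=r_i-d_i=L_i1$ and $R=Z_1-Z_0$. By (7.1), the drift $D$ of $N$, the drift $H$ of $D$ and the bracket density $Q$ of the martingale part of $N$ are
$$D=Z_0^{g_0}+Z_1^{g_1}+\mu_xZ_0,\qquad Q=Z_0^{q_0}+Z_1^{q_1}+\mu_xZ_0,$$
$$H=Z_0^{L_0g_0}+Z_1^{L_1g_1}+\mu_x\big(Z_0^{g_0}+g_1(0)Z_0\big).$$
All these test functions lie in $C_b^1$. Lemma 2 gives $\pi_i(g_i)=\lambda_i$ and $\pi_i(L_ig_i)=\lambda_i^2$.

For $w>0$, the function $c_0xe^{-rt}+we^{\lambda t}$ of $t\in\mathbb R$ has minimizer and minimum
$$t(w)=\frac1\beta\log\frac{rc_0x}{\lambda w},\qquad m(w)=\beta\Big(\frac{c_0x}\lambda\Big)^{\lambda/\beta}\Big(\frac wr\Big)^{r/\beta}.$$
Both $t(W)-t_x$ and $\log(m(W)/m_x)$ are tight. Define
$$F(s)=\frac{\lambda e^{-rs}+re^{\lambda s}}\beta,\qquad F_-(s)=\frac{re^{\lambda s}-\lambda e^{-rs}}\beta,$$
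$$\varsigma(s)=\frac{\lambda\pi_0(q_0)e^{-rs}+r\pi_1(q_1)e^{\lambda s}}\beta.$$
Then $F(0)=1$, $F'(0)=0$, $F''(0)=r\lambda$ and $\varsigma(0)=\sigma^2$. By (7.13), uniformly for $s\ge t_x/2-t(W)$,
$$\frac{(N,D,H,Q,R)(t(W)+s)}{m(W)}=(F,F',F'',\varsigma,F_-)(s)+o_P(1)F(s).\tag{7.14}$$

By (7.12), with probability tending to one, $R<0$ and $N\ge cm_xe^{rt_x/2}$ on $[0,t_x/2]$. The function $F$ is strictly convex. The functions $F'/F$ and $F_-/F$ are strictly increasing, with zeros at $0$ and $\beta^{-1}\log(\lambda/r)$ respectively. It follows that
$$\tau-t(W),\qquad \theta-t(W),\qquad \xi-t(W)-\frac1\beta\log\frac\lambda r,\qquad \frac M{m(W)}-1\tag{7.15}$$
are all $o_P(1)$. With Lemma 1(iii), this proves Theorem 2(ii) and Theorem 3(iii).

We need two further facts. First, $R$ has jumps $\pm1$, and $D$ is right-continuous with bounded jumps. Hence, with probability tending to one,
$$R(\xi)=0,\qquad 0\le D(\theta)\le C.\tag{7.16}$$
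Second, for fixed $K$,
$$\sup_{s,t\in[t_x-K,t_x+K]}|X_i^f(t)-X_i^f(s)|=O_P(m_x^{1/2}).\tag{7.17}$$
For $i=0$ this follows from (7.2), Doob's inequality and Lemma 1(i). For $i=1$ the second moment under $\mathbb P$ is at most $Cne^{\lambda t_x}$, so under $\mathbb P^*$ it is at most $Cm_x$.

Now let $n\to\infty$, so that $\mathbb P(\mathcal E)\to1$ and $W/(b_1n)\to1$ in probability. By (7.4) and (7.7), the statements (7.12) and (7.13) also hold for the means, with $b_1n$ in place of $W$. The argument for (7.15) therefore gives $m^*\sim m(b_1n)$, $t^*-t(b_1n)\to0$ and $\tilde t-t(b_1n)\to\beta^{-1}\log(\lambda/r)$. Hence
$$\xi-\tilde t=o_P(1),\qquad \theta-t^*=o_P(1),\qquad M/m^*=1+o_P(1).\tag{7.18}$$

By definition $\mathbb ER(\tilde t)=0$ and $\mathbb ED(t^*)=(\phi_0+\phi_1)'(t^*)=0$. Note also that $m_x^{1/2}=o(\sqrt n\,e^{\lambda t_x})$. Thus (7.5) and (7.6) give
$$R(\tilde t)=e^{\lambda\tilde t}\big(\bar W+o_P(\sqrt n)\big),\qquad D(t^*)=\lambda e^{\lambda t^*}\big(\bar W+o_P(\sqrt n)\big).$$
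By (7.13), the drift $Z_1^{g_1}-Z_0^{g_0}+\mu_xZ_0$ of $R$ equals $(\beta+o_P(1))b_1ne^{\lambda\tilde t}$ uniformly between $\tilde t$ and $\xi$. Likewise $H=(\beta+o_P(1))\lambda b_1ne^{\lambda t^*}$ between $t^*$ and $\theta$. Integrate over these intervals and use (7.16) and (7.17). For both $\Delta=\xi-\tilde t$ and $\Delta=\theta-t^*$ we find
$$0=\bar W+o_P(\sqrt n)+(\beta+o_P(1))\,b_1n\,\Delta.$$
Since $\bar W=-\sqrt{b_2n}\,G_x$, this proves (i). ∎

### 7.5. A cube-root lemma

The next lemma is independent of the branching model. Its proof follows the scheme of Kim and Pollard [16]: a local limit, followed by a dyadic tightness estimate. Since the center is random, we start each estimate at a stopping time defined by the drift.

**Lemma 4.** *Let $J=[-\varepsilon,\varepsilon]$. Let $F\in C^2(J)$ satisfy $F''>0$ and $F'(0)=0$, and let $\varsigma$ be positive and continuous on $J$. For each $x$, let $N,D,H,Q$ be càdlàg processes adapted to a filtration $(\mathcal G_s)_{s\in J}$, with*
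$$dN=D\,ds+dX,\qquad dD=H\,ds+d\tilde X,\qquad d\langle X\rangle=Q\,ds.$$
*Here $X$ and $\tilde X$ are local martingales that vanish at $-\varepsilon$ and have jumps bounded by $C$. Let $m\ge1$ be $\mathcal G_{-\varepsilon}$-measurable, with $m\to\infty$ in probability. Suppose that:*

*(a) $(D,H,Q)/m\to(F',F'',\varsigma)$ uniformly on $J$ in probability, and $\langle\tilde X\rangle(\varepsilon)=O_P(m)$;*

*(b) with probability tending to one, $\tau$ minimizes $N$ on $J$ and $\theta\in J$; moreover $D(\theta)=O_P(m^{1/2})$.*

*Then $m^{1/3}(\tau-\theta)\Rightarrow\big(4\varsigma(0)/F''(0)^2\big)^{1/3}\mathcal C$.*

*Proof.* Put $\delta=m^{-1/3}$. Lenglart's inequality gives $\sup_J|\tilde X|=O_P(m^{1/2})$. The process $A=D-\tilde X$ is adapted and absolutely continuous with derivative $H$, and $A/m\to F'$ uniformly in probability.

Fix $c,K>0$ with $c<F''<K$ and $\varsigma<K$ on $J$. Let $\Omega_x$ be the event that $\tau$ minimizes $N$ on $J$, that $\theta\in J$, that $A(-\varepsilon)<0<A(\varepsilon)$, and that throughout $J$
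$$cm\le H\le Km,\qquad Q\le Km,\qquad |\tilde X|\le cm\delta/4.$$
Its probability tends to one. For $k\in\mathbb R$ define the stopping time
$$\rho(k)=\inf\{s\in J:A(s)\ge km\delta\}\wedge\varepsilon.$$
On $\Omega_x$, $\rho=\rho(0)$ is the unique zero of $A$. By (a), $\rho\to0$ and $(\rho(k)-\rho)/\delta\to k/F''(0)$ in probability for each fixed $k$. Also, on $\Omega_x$,
$$|\theta-\rho|\le\frac{|A(\theta)|}{cm}=O_P(m^{-1/2})=o_P(\delta).$$
It therefore suffices to find the limit of $(\tau-\rho)/\delta$.

*Local limit.* Fix $T>0$ and take $k=-(T+1)F''(0)$. The process
$$u\mapsto\delta\big[X((\rho(k)+u\delta)\wedge\varepsilon)-X(\rho(k))\big],\qquad u\ge0,$$
is a local martingale with jumps at most $C\delta$. Since $m\delta^3=1$, its bracket tends in probability to $\varsigma(0)u$. By the martingale central limit theorem [9, Theorem 7.1.4], it converges to a Brownian motion with variance parameter $\varsigma(0)$. This limit is continuous and $(\rho-\rho(k))/\delta\to T+1$, so
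$$\delta[X(\rho+u\delta)-X(\rho)]\Rightarrow\sqrt{\varsigma(0)}\,B(u)\quad\text{on }[-T,T].$$
Uniformly on this interval,
$$\delta\int_\rho^{\rho+u\delta}(A+\tilde X)\,ds=\tfrac12F''(0)u^2+o_P(1).$$
Hence, in the topology of uniform convergence on compact sets,
$$\delta[N(\rho+u\delta)-N(\rho)]\Rightarrow\sqrt{\varsigma(0)}\,B(u)+\tfrac12F''(0)u^2.\tag{7.19}$$

*Tightness.* On $\Omega_x$, for $s\in J$ with $|s-\rho|\ge\delta$,
$$\int_\rho^sD\ge\frac{cm}2(s-\rho)^2-\frac{cm\delta}4|s-\rho|\ge\frac{cm}4(s-\rho)^2.$$
For $j\ge0$ let $E_j=\Omega_x\cap\{2^j\delta\le|\tau-\rho|<2^{j+1}\delta\}$. Since $N(\tau)\le N(\rho)$, on $E_j$ we have
$$\delta|X(\tau)-X(\rho)|\ge c4^{j-1}.$$
Put $\rho_j=\rho(-K2^{j+1})$. On $E_j$, the upper bound on $H$ gives $A(\tau)\ge-K2^{j+1}m\delta$, so $\tau\ge\rho_j$. The lower bound on $H$ gives $0\le\rho-\rho_j\le K2^{j+1}\delta/c$. Thus both $\tau$ and $\rho$ lie in
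$$[\rho_j,\ \rho_j+(1+K/c)2^{j+1}\delta]\cap J.$$
On $\Omega_x$ the bracket of $\delta X$ increases by at most $C2^j$ over this interval.

Start $\delta X$ at the stopping time $\rho_j$ and stop it when its bracket has increased by $C2^j$. On $E_j$ the stopped martingale moves at least $c4^{j-1}/2$ from its starting value. Doob's inequality gives $\mathbb P(E_j)\le C2^j/16^j$. Summing over $j$ shows that $(\tau-\rho)/\delta$ is tight.

The limit in (7.19) is continuous, tends to infinity as $|u|\to\infty$, and has an a.s. unique minimizer. Under these conditions tight minimizers converge in law to the minimizer of the limit [16, Lemma 2.6 and Theorem 2.7]. By Brownian scaling, that minimizer has the law of $(2\sqrt{\varsigma(0)}/F''(0))^{2/3}\mathcal C$. ∎

### 7.6. Proof of Theorem 3

Part (iii) was proved in Section 7.4. To apply Lemma 4 we must replace $W$ and $\mathcal E$, which depend on the whole future, by quantities known well before the minimum. Let $(\mathcal F_t)$ be the filtration of the process, and put
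$$\hat W=e^{-\lambda t_x/2}Z_1(t_x/2),\qquad \hat{\mathcal E}=\{e^{-\lambda t_x/4}\le\hat W/n_+\le e^{\lambda t_x/4}\}.$$
By (7.11) and the tightness of $\log(W/n_+)$, we have $\hat W/W\to1$ in $\mathbb P^*$-probability and $\mathbb P(\hat{\mathcal E}\mid\mathcal E)\to1$.

Conversely, on $\hat{\mathcal E}$ there are at least $e^{\lambda t_x/4}$ resistant cells at time $t_x/2$. Because $q_1$ is bounded and $\liminf r_1>0$, each of them divides with a probability bounded below uniformly in its age. Each therefore founds a surviving clone with probability at least $c$, independently of the others. So $\mathbb P(\mathcal E\mid\hat{\mathcal E})\to1$, and
$$\|\mathbb P(\cdot\mid\hat{\mathcal E})-\mathbb P^*\|_{TV}\to0.\tag{7.20}$$

Let $\Gamma_x\in\mathcal F_{t_x/2}$ be subsets of $\hat{\mathcal E}$ with $\liminf\mathbb P(\Gamma_x\mid\hat{\mathcal E})>0$. By (7.20), every $o_P$ or $O_P$ statement under $\mathbb P^*$ remains true under $\mathbb P(\cdot\mid\Gamma_x)$.

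On $\hat{\mathcal E}$, for large $x$, we have $m(\hat W)\ge1$ and $t(\hat W)\ge3t_x/4-C\ge t_x/2+1$. Thus the times $t(\hat W)+s$, $s\in[-1,1]$, are stopping times later than $t_x/2$. Conditioning on $\Gamma_x$ does not change the decompositions (7.1) after time $t_x/2$.

We apply Lemma 4 under $\mathbb P(\cdot\mid\Gamma_x)$, with time shifted by $t(\hat W)$, $J=[-1,1]$ and $m=m(\hat W)$. Condition (a) follows from (7.14), (7.2) and $\hat W/W\to1$. Condition (b) follows from (7.15) and (7.16). Since $M/m(\hat W)\to1$, $F''(0)=r\lambda$ and $\varsigma(0)=\sigma^2$, we obtain
$$\mathcal C_x\Rightarrow\mathcal C\quad\text{under }\mathbb P(\cdot\mid\Gamma_x).\tag{7.21}$$
Taking $\Gamma_x=\hat{\mathcal E}$ proves the first assertion of (i).

Now let $n\to\infty$ and put $\hat G_x=(\mathbb E\hat W-\hat W)/\sqrt{b_2n}$. By (7.6), $\hat G_x-G_x\to0$ in $L^2$. For fixed $y$, the events $\Gamma_x=\hat{\mathcal E}\cap\{\hat G_x\le y\}$ have probability tending to $\mathbb P(G\le y)>0$. Applying (7.21) to them shows that $(G_x,\mathcal C_x)\Rightarrow(G,\mathcal C)$ with independent coordinates. Equation (4.2) follows from Theorem 2(i) and the definition of $\mathcal C_x$. The assertions about $M$ and $m^*$ were proved with (7.18). This proves (ii).

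It remains to prove (4.1). Assume (M), and put $h=\mu_x/\beta$ and $V=Z_1+hZ_0$. By (7.1),
$$d(e^{-\lambda t}V)=e^{-\lambda t}(dX_1^1+h\,dX_0^1),\qquad d(e^{rt}Z_0)=e^{rt}dX_0^1.$$
On $[t_x-K,t_x+K]$, both $V$ and $Z_0$ are of exact order $m_x$ in probability, by (7.13). Integration by parts and (7.17) then show that $\log(V/Z_0)-\beta t$ oscillates by $O_P(m_x^{-1/2})$ on this interval. Since $D=\lambda V-r(1-h)Z_0$, (7.16) gives
$$\frac{V(\xi)}{Z_0(\xi)}=1+h,\qquad \frac{V(\theta)}{Z_0(\theta)}=\frac{r(1-h)}\lambda+O_P(m_x^{-1}).$$
Both $\xi-t_x$ and $\theta-t_x$ are tight, so
$$\theta-\xi=\frac1\beta\log\frac{r(1-h)}{\lambda(1+h)}+O_P(m_x^{-1/2}).$$
The error is $o_P(M^{-1/3})$, and (4.1) follows. ∎

### 7.7. Proof of Proposition 1

Put $h=\mu/\beta$. The function $\Phi(t)=\mathbb EN(t)/x=(1-h)e^{-rt}+he^{\lambda t}$ does not depend on $x$. It is strictly convex, and its minimizer $t^*$ is positive because $\mu<r$.

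By Theorem 1(i) and (ii), $Z_i-\phi_i=O_P(x^{1/2})$ uniformly on compact sets. Moreover, $Z_1\ge\phi_1/2$ on $[1,\infty)$ with probability tending to one. Hence $\mathbb P(\mathcal E)\to1$ and $\tau\to t^*$ in probability.

The processes $D$, $H$ and $Q$ are fixed linear combinations of $Z_0$ and $Z_1$, with $\mathbb ED=x\Phi'$ and $\mathbb EH=x\Phi''$. In particular $D(t^*)=O_P(x^{1/2})$. Lemma 4 therefore applies on an interval around $t^*$, with $m=m^*$, with $F(s)=\Phi(t^*+s)/\Phi(t^*)$, and with $t^*$ in the role of $\theta$. Here $F''(0)=r\lambda$, and
$$\frac{\phi_0(t^*)}{m^*}=\frac\lambda{\beta-\mu},\qquad \frac{\phi_1(t^*)}{m^*}=\frac{r-\mu}{\beta-\mu}.$$
Thus $\varsigma(0)=\mathbb EQ(t^*)/m^*=\sigma_\mu^2$, which gives the stated limit. ∎
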